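\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{theo}[dfn]{Theorem}
\newtheorem{coro}[dfn]{Corollary}

\newcommand{\bA}{{\mathbb{A}}}
\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bF}{{\mathbb{F}}}
\newcommand{\bG}{{\mathbb{G}}}
\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\fm}{{\mathfrak{m}}}
\newcommand{\dd}{{\partial}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Ann}{{\rm Ann}}

\title{{\Large Smooth compactifications of $\bG_a^n$ with finitely many orbits}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper is about smooth projective equivariant compactifications of
$\bG_a^n$ with {\em finitely many orbits}. They are the closest additive
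analogues of smooth projective toric varieties, which have no moduli.
Hassett and Tschinkel asked whether they are rigid
(\cite{HT}, 2.5, Question 3). Infinitesimal rigidity already fails for
Hirzebruch surfaces, so the issue is whether there are continuous families
of non-isomorphic examples.

Most work on actions with finitely many orbits concerns singular varieties.
Closures of linear spaces in products of lines \cite{AB} were characterized
by Crowley \cite{Cr}; these do have moduli. There are classifications for
hypersurfaces \cite{BCS}, for surfaces with du Val singularities \cite{Pe},
and for unipotent actions on simplicial toric varieties \cite{Sh}. Perepechko
\cite{Pe} also found moduli of actions on a fixed surface. See \cite{AZ} for
a survey. To our knowledge, the question for smooth varieties has remained
open, and they were classified only in dimension $\le 2$.

We answer the question in the negative. {\em There are families of arbitrarily
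large dimension of pairwise non-isomorphic smooth projective threefolds on
which $\bG_a^3$ has exactly eight orbits} (Theorem \ref{theo:moduli}). They
emerge from a classification of all smooth projective $\bG_a^3$-varieties
with finitely many orbits (Theorem \ref{theo:3}). Apart from an explicit list
of toric varieties, these are $\bP^1$-bundles attached to certain Gorenstein
Artinian rings. We also prove a positive result in every dimension: {\em if
the orbit closures and their pairwise intersections are smooth, then the
variety is toric} (Theorem \ref{theo:toric}). We do not have a
classification in dimension $\ge 4$ without this hypothesis.

Section 2 contains general facts, including the bound
${\rm rk}\,\Pic(X)\le \dim X$. Section 3 treats projective bundles. In
section 4 we classify threefolds, and in section 5 we construct the moduli.
Section 6 gives the criterion for being toric. Examples and questions follow
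each section.

\section{Generalities}

We work over $\bC$ and put $G=\bG_a^n$. For a vector bundle $E$ we write
$\bP(E)$ for the bundle of lines in $E$.

\subsection{Definitions}

\begin{dfn}
An {\em orbit-finite} variety is a projective variety with a faithful action
of a vector group having finitely many orbits. Its {\em boundary} is the
complement of the open orbit.
\end{dfn}

The open orbit is isomorphic to the group, and the boundary has pure
codimension one. Orbit closures and equivariant images are orbit-finite for
quotient groups. We use the following facts without further comment.
\begin{itemize}
\item The fixed locus of $G$ in a connected complete scheme is nonempty
(Borel) and connected \cite{Ho}.
\item A $G$-action descends along any proper morphism $\pi$ with
$\pi_*\cO=\cO$ (\cite{BSU}, 4.2.1).
\item Line bundles on normal projective varieties with a $G$-action have
unique linearizations (\cite{HT}, 2.3).
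\item If $X\supset G$ is a smooth projective compactification and the
invariant vector fields are regular in codimension one, then the action
extends to $X$. Indeed, their flows give a map $G\times X\to X$ which is both
holomorphic and rational.
\end{itemize}

We also need two results of Fujita (\cite{Fu}, Theorem 1 and Lemma 2.12).
\begin{itemize}
\item[(F1)] Let $Y$ be a normal projective $n$-fold with rational Gorenstein
singularities and $A$ an ample line bundle. If $K_Y+nA$ is not nef then
$(Y,A)=(\bP^n,\cO(1))$.
\item[(F2)] Let $\pi:X\to Y$ be a surjective equidimensional morphism of
projective varieties, with $X$ smooth and $Y$ normal. Suppose that the
general fiber is $\bP^r$ and that an ample line bundle restricts to $\cO(1)$
on it. Then $Y$ is smooth and $X=\bP(E)$ for a vector bundle $E$ on $Y$.
\end{itemize}

\begin{prop}\label{prop:basic}
Let $X$ be orbit-finite. It has a unique fixed point $p$, which lies in every
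orbit closure, and the orbit closures form a basis of $H_*(X,\bZ)$. The
stable irreducible curves $C_1,\ldots,C_\rho$ are smooth and rational, and
they generate the cone of curves. If $X$ is smooth, the boundary components
form a basis of $\Pic(X)$ and the $C_j$ form a basis of the dual lattice.
\end{prop}

{\em Proof.} The fixed locus is finite and connected. The orbits are affine
spaces, which gives the bases (\cite{Ful}, 19.1.11). Borel's theorem, applied
to Chow varieties, shows that every effective cycle is homologous to a stable
effective cycle. In an equivariant projective embedding, a one-dimensional
orbit has the form $\sum_k \tau^k v^kq/k!$ with $v$ nilpotent. Its closure is
therefore a rational normal curve.

\subsection{The tangent space at the fixed point}

The next proof uses the functions which represent Chern classes in the work
of Carrell and Lieberman \cite{CL}.

\begin{prop}\label{prop:tangent}
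Let $X$ be smooth and orbit-finite, and let $Z$ be a smooth orbit closure.
The tangent lines at $p$ of the curves $C_j\not\subset Z$ are linearly
independent modulo $T_pZ$. In particular $\rho\le n$, and if $\rho=n$ then
$G$ acts trivially on $T_pX$.
\end{prop}

{\em Proof.} Choose $v\in {\rm Lie}(G)$ acting nontrivially on every $C_j$.
Let $M$ be a line bundle with local generator $\sigma$ at $p$. The function
$v(\sigma)/\sigma$ vanishes at $p$. Multiplying $\sigma$ by a unit $\psi$
adds $v(\psi)/\psi$ to it, and the differential of this term vanishes on
$(T_pX)^G$. Hence $d(v(\sigma)/\sigma)$ defines a linear form $\lambda_M$ on
$(T_pX)^G$, compatible with restriction to stable subvarieties.

On $C_j$ choose a coordinate $x$ with $v=\dd_x$. We may take $\sigma=x^k$
there, where $k=M\cdot C_j$, and then $v(\sigma)/\sigma=k/x$. Thus
$\lambda_M(\epsilon_j)=M\cdot C_j$, where $\epsilon_j\in (T_pX)^G$ is the
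tangent vector to $C_j$ dual to $1/x$.

Suppose $C_i\not\subset Z$ and choose $M$ with $M\cdot C_j=\delta_{ij}$. Then
$M|_Z$ is trivial by Proposition \ref{prop:basic}, so $\lambda_M$ vanishes on
$(T_pZ)^G$. Hence $\epsilon_i$ has coefficient zero in any combination of the
$\epsilon_j$ lying in $T_pZ$. For the last assertions take $Z=p$.

\subsection{Picard number one and surfaces}

\begin{lem}\label{lem:index}
Let $Y$ be a normal orbit-finite $n$-fold with irreducible boundary $D$. Then
$-K_Y=\kappa D$ with $\kappa\ge n+1$. If $Y$ is smooth then $Y=\bP^n$.
\end{lem}

{\em Proof.} Every nonzero linear function on $G$ has a pole along $D$. If
two of them have the same pole order, their ratio restricts to an invariant
function on $D$, and this is constant. So there is a basis
$\xi_1,\ldots,\xi_n$ with strictly increasing pole orders, and $d\xi_n$ has a
pole of order $\ge n+1$. The same holds for
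$d\xi_1\wedge\ldots\wedge d\xi_n$, because $d\xi_n$ is obtained from it by
contraction with regular vector fields. Now apply (F1).

\

By \cite{HT}, 3.7, $\bP^n$ has a unique orbit-finite structure. It is
$\bP(R)$ for $R=\bC[S]/(S^{n+1})$, with ${\rm Lie}(G)=SR$ acting by
multiplication. A smooth orbit-finite surface has $\rho\le 2$, so it is
$\bP^2$ or a Hirzebruch surface $\bF_d$. The orbit-finite structure on
$\bF_d$ is also unique (\cite{HT}, 5.5). We fix the following models, in
which $x,y$ are linear coordinates on $\bG_a^2$.

The plane is ${\rm Sym}^2(\bP^1)$, with $x=z_1+z_2$ and $y=z_1^2+z_2^2$.

The surface $\bF_d$ is ruled by $x$. It has fiber coordinate $w=y-x^{d+1}$
over $x\neq\infty$, and $w/x^d$ over $x\ne 0$. The functions
$$u=1/x,\qquad s=x^d/w$$
are coordinates at $p$. The stable curves are the fiber $f=\{u=0\}$ and the
section $e=\{s=0\}$, with $e^2=-d$. The Lie algebra acts by
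\begin{equation}\label{eq:fields}
\dd_x=-u^2\dd_u+\big(d\,us+(d+1)s^2\big)\dd_s,\qquad \dd_y=-u^ds^2\dd_s .
\end{equation}

\begin{lem}\label{lem:nef}
Let $0\to L\to E\to M\to 0$ be an equivariant extension of line bundles on a
smooth projective variety $Y$ with a $G$-action. If $\bP(E)$ has finitely
many orbits then $L\otimes M^{-1}$ is nef.
\end{lem}

{\em Proof.} Over a stable curve $C\subset Y$ we get an orbit-finite
Hirzebruch surface. Its stable section $\bP(L)$ has self-intersection
$(M-L)\cdot C$, which must be $\le 0$.

\subsection{Examples and questions}

\begin{enumerate}
\item The closure of a general plane $\bC^2\subset\bC^r$ in $(\bP^1)^r$ has
$r$ stable curves. So Proposition \ref{prop:tangent} fails for singular
varieties.
\item Is every locally factorial orbit-finite variety smooth?
\end{enumerate}

\section{Projective bundles}

In this section $G=\bG_a^3$.

\subsection{Bundles over the line}

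\begin{prop}\label{prop:scroll}
The $\bP^2$-bundles over $\bP^1$ which admit an orbit-finite structure are
$\bP^1\times\bP^2$ and $\bP(\cO\oplus\cO(a)\oplus\cO(a+b))$ with
$\min(a,b)=1$.
\end{prop}

{\em Proof.} Let $X=\bP(E)$ be orbit-finite, with $E$ linearized. Over the
open orbit of the base, $E=\bA^1\times R$ with $R=\bC[S]/(S^3)$, and
${\rm Lie}(G)$ is spanned by $\dd_x,S,S^2$. After a twist, a local basis of
$E$ at infinity adapted to $R\supset SR\supset S^2R$ has the form
$$
e_0=\varepsilon,\qquad e_1=\varepsilon x^a(S+gS^2),\qquad
e_2=\varepsilon x^{a+b}S^2,
$$
with $g\in\bC(x)$ and $\varepsilon\in 1+SR\otimes\bC(x)$. Write
$\varepsilon'/\varepsilon=\alpha S+\beta S^2$ and $u=1/x$. Then
\begin{align*}
Se_0&=u^ae_1-gu^{a+b}e_2, &
\dd_xe_0&=\alpha u^ae_1+(\beta-\alpha g)u^{a+b}e_2,\\
Se_1&=u^be_2, & \dd_xe_1&=au\,e_1+(\alpha+g')u^be_2,\\
Se_2&=0, & \dd_xe_2&=(a+b)u\,e_2.
\end{align*}
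Regularity gives $a,b\ge 0$, so the filtration splits and
$E=\cO\oplus\cO(a)\oplus\cO(a+b)$.

The fiber at infinity has finitely many orbits iff ${\rm Lie}(G)$ acts on it
through the span of $N$ and $N^2$, for a regular nilpotent $N$. Suppose
$(a,b)\ne(0,0)$. Then $S^2$ acts on this fiber by zero. So the condition is
that $\dd_x$ is regular nilpotent and $S$ is a nonzero multiple of its
square. This means that $a,b\ge 1$ and
$$\deg g=a+b,\qquad \deg\alpha=a,\qquad \deg(\alpha+g')=b.$$
Since $\deg g'=a+b-1$, we get $a+b-1\le\max(a,b)$, i.e., $\min(a,b)=1$.

Conversely, take $g=x^{a+b}$ and $\beta=\alpha g$, with $\alpha=x$ if $a=1$
and $\alpha=x-g'$ otherwise. Put
$\varepsilon=\exp\int(\alpha S+\beta S^2)dx$.

\subsection{Bundles over surfaces}

Let $X\to Y$ be an equivariant $\bP^1$-bundle, where $X$ compactifies $G$ and
$Y$ is a smooth orbit-finite surface. Complete $x,y$ to linear coordinates
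$x,y,z$ on $G$, and let $\Sigma$ be the closure of the section $z=\infty$. It
is a section outside a finite stable set, hence over $Y\setminus p$.

Over $Y\setminus p$, the complement of $\Sigma$ is a torsor under a line
bundle $L=\cO(\sum a_BB)$, the sum being over the boundary curves $B$. Near
the general point of $B$ it has a fiber coordinate $(z-\phi_B)/\psi$, where
$\psi$ generates $L$ and $\phi_B$ is a rational function, defined modulo $L$.
We call $\phi_B$ the {\em principal part} along $B$.

Conversely, $L$ and the principal parts determine the torsor, which we view
as an extension of $\cO$ by $L$ on $Y\setminus p$. Its direct image $E$ on
$Y$ is reflexive, hence locally free, and $X=\bP(E)$.

Let $\mu$ be the pole order of $y$ along $B$. It equals $2$ for the line in
$\bP^2$, $d+1$ for $f$, and $1$ for $e$. Put $t=y^{1/\mu}$ and $a=a_B$.

\begin{lem}\label{lem:local}
The fields $\dd_x,\dd_y,\dd_z$ are regular over the general point of $B$ iff
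$a\ge 0$ and $\phi_B\equiv P(t)$ modulo $L$, for a polynomial $P$ of degree
$\le a+\mu$. In that case there are finitely many orbits over $B\setminus p$
iff $a=0$ or $\deg P=a+\mu$.
\end{lem}

{\em Proof.} In each case $\dd_x$ acts nontrivially on $B$. So near a general
point of $B$ there are analytic coordinates $\tau,1/t$ with $\dd_x=\dd_\tau$.
For the fiber coordinate $\zeta=t^{-a}(z-\phi_B)$ we have
$\dd_z\zeta=t^{-a}$ and $\dd_x\zeta=-t^{-a}\dd_\tau\phi_B$. These are regular
iff $a\ge0$ and the coefficients of $t^k$ in $\phi_B$ are constant for $k>a$.
We may then take $\phi_B=P(t)$, so that
$$\dd_x\zeta=0,\qquad \mu\,\dd_y\zeta=-at^{-\mu}\zeta-t^{1-\mu-a}P'(t).$$
This gives the bound on $\deg P$. The stabilizer of our point of $B$ is
spanned by $\dd_z$ and a field $\dd_y+{\rm const}\cdot\dd_x$. It moves the
fiber iff $a=0$ or $\deg P=a+\mu$.

\begin{prop}\label{prop:plane}
The $\bP^1$-bundles over $\bP^2$ which admit an orbit-finite structure are
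$\bP^1\times\bP^2$ and the blow-up of $\bP^3$ at a point.
\end{prop}

{\em Proof.} For $k\le a+2$ we have $t^k\equiv z_1^k+z_2^k$ modulo
$L=\cO(a)$. So the principal part is a symmetric polynomial $\phi(z_1,z_2)$
of degree $\le a+2$, and $E=\cO\oplus\cO(a)$. A fiber coordinate near $p$ is
$(z-\phi)/(z_1z_2)^a$. If $a>0$, the fiber over $p$ is moved only if
$(z_1z_2)^a$ occurs in $\dd_x\phi$ or $\dd_y\phi$. These have degree
$\le a+1$, so $a=1$.

Conversely, the blow-up of $\bP^3$ at $p$ is orbit-finite, because
$T_p\bP^3\simeq\bC[S]/(S^3)$.

\subsection{A dictionary}

Now let $Y=\bF_d$. We expand
$$t=y^{1/(d+1)}=u^{-1}(1+u/s)^{1/(d+1)}$$
in $\bC[s^{\pm1}]((u))$. The local cohomology module $H=H^2_p(\cO_Y)$ has the
basis $u^{-i}s^{-j}$, $i,j\ge1$. Write $[\psi]\in H$ for the result of
discarding all other monomials from a series $\psi$. This operation commutes
with polynomial vector fields in $u,s$.

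\begin{dfn}
A {\em datum} $\Delta$ consists of integers $d,a,b\ge 0$, a polynomial
$P=\sum_{k=a+1}^{a+d+1}\alpha_kt^k$ and a constant $\beta$, such that
$\alpha_{a+d+1}\ne0$ if $a>0$, and $\beta\ne0$ if $b>0$. We put
$$
c_\Delta=\big[u^as^b(P(t)-\beta w^{b+1})\big]\in H,\qquad
I_\Delta=\Ann(c_\Delta)\subset\cO_Y.
$$
\end{dfn}

If $c_\Delta\neq 0$ then $\cO_Y/I_\Delta$ is the Gorenstein Artinian ring
with inverse system $c_\Delta$. Let $\phi_f$ be the sum of the terms of
$P(t)$ with pole order $>a$ in $u$, and let
$$\phi_e=\beta w^{b+1}=\beta u^{-d(b+1)}s^{-b-1}.$$
Denote by $X_\Delta=\bP(E_\Delta)$ the bundle with $L=\cO(af+be)$ and these
principal parts. Let $\fm$ be the ideal of $p$.

\begin{theo}\label{theo:dict}
The equivariant $\bP^1$-bundles over $\bF_d$ which compactify $G$ and have
finitely many orbits over $\bF_d\setminus p$ are exactly the $X_\Delta$.
There is an equivariant exact sequence
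$$0\to L\to E_\Delta\to I_\Delta\to 0 .$$
If $c_\Delta\ne0$, then $X_\Delta$ is orbit-finite iff
\begin{equation}\label{eq:adm}
\dd_xI_\Delta+\dd_yI_\Delta\not\subset \fm I_\Delta ,
\end{equation}
and in that case $\Sigma$ is singular and $X_\Delta$ is not toric.
\end{theo}

{\em Proof.} The first assertion is Lemma \ref{lem:local}, since
$y^{b+1}\equiv w^{b+1}$ modulo $L$ along $e$. Near $p$ the torsor is trivial
on $\{s\ne0\}$ and on $\{u\neq 0\}$, with transition function
$u^as^b(\phi_f-\phi_e)$. So the connecting map $\cO_Y\to H^2_p(L)\simeq H$
sends $1$ to $\pm c_\Delta$. This gives the sequence, an instance of Serre's
construction.

Suppose $c_\Delta\ne 0$; this forces $d\ge1$. The ideal $I_\Delta$ needs two
generators at $p$, so the fiber of $E_\Delta$ there is
$I_\Delta/\fm I_\Delta$. Condition (\ref{eq:adm}) says that $G$ acts
nontrivially on it.

If (\ref{eq:adm}) holds then $I_\Delta\ne\fm$, by (\ref{eq:fields}). Locally
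$\Sigma$ has the equation $g_0\zeta_0+g_1\zeta_1=0$, where
$I_\Delta=(g_0,g_1)$ and $\zeta_0,\zeta_1$ are homogeneous fiber coordinates.
Hence $\Sigma$ is singular. Moreover
$h^0(\cO(\Sigma))=h^0(E_\Delta\otimes L^{-1})=1$, so $\Sigma$ is stable under
every connected group of automorphisms. But the stable prime divisors of a
smooth toric variety are smooth.

\begin{prop}\label{prop:split}
The varieties underlying the orbit-finite $X_\Delta$ with $c_\Delta=0$ are
exactly the bundles $\bP(\cO\oplus L)$ over $\bF_d$ such that $L$ is nef and
the minimum of $d$, $L\cdot f$, $L\cdot e$ is attained at least twice.
\end{prop}

{\em Proof.} Put $l=L\cdot e=a-db$, and note that $L\cdot f=b$. If $X_\Delta$
is orbit-finite then $L$ is nef by Lemma \ref{lem:nef}. Thus $H^1(L)=0$ and
$E_\Delta$ splits. The case $a=b=0$ is $\bP^1\times\bF_d$, and we leave it
aside.

Put $\phi=\phi_f+\phi_e$ if $l\ge d$, and $\phi=\phi_f$ otherwise. The
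condition $c_\Delta=0$ says that the terms of $\phi$ with pole order $>b$ in
$s$ add up to $\phi_e$. Then $u^as^b(z-\phi)$ is a fiber coordinate near $p$.
The fiber over $p$ is moved iff $u^{-a}s^{-b}$ occurs in $\dd_x\phi$ or
$\dd_y\phi$.

If $d=0$ then $\phi=\alpha_{a+1}u^{-a-1}+\beta s^{-b-1}$, so we need $a=0$ or
$b=0$. These bundles are products of $\bP^1$ with Hirzebruch surfaces, and
they all occur.

Let $d\ge 1$, so that $a>0$. By (\ref{eq:fields}), $u^{-a}s^{-b}$ does not
occur in $\dd_y\phi$ when $l>0$, and its coefficient in $\dd_x\phi$ is
\begin{equation}\label{eq:coef}
(l+1)\binom{(a+b+1)/(d+1)}{b}\alpha_{a+b+1}-\delta_{l,d}(d+1)(b+1)\beta .
\end{equation}
Here $\alpha_{a+b+1}=0$ if $b>d$.

Suppose $b<d$. Since $(a+d+1)/(d+1)>b$, the leading term of $P$ contributes a
nonzero multiple of $u^{-(a+d-b)}s^{-b-1}$ to $\phi_f$. This term must be
$\phi_e$, whence $l=b$. Conversely, for $1\le l=b<d$ take
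$P=t^{(b+1)(d+1)}+t^{a+b+1}$ and $\beta=1$. Then $c_\Delta=0$ and
(\ref{eq:coef}) is nonzero.

Suppose $b\ge d$. Then $\beta\neq 0$, and $\phi_f$ has pole order $\le d$ in
$s$. So $c_\Delta=0$ iff $l\ge d$. The coefficient (\ref{eq:coef}) can be
made nonzero exactly when $b=d$ or $l=d$.

\subsection{Examples and questions}

\begin{enumerate}
\item Take $d=3$, $a=b=\beta=0$ and $P=t^3$. Then
$c_\Delta=\frac34u^{-2}s^{-1}-\frac{3}{32}u^{-1}s^{-2}$ and
$I_\Delta=(u+8s,s^2)$. Modulo $u+8s$ we have $\dd_x(u+8s)\equiv-224s^2$. So
$X_\Delta$ is orbit-finite and not toric.
\item For which $(d,a,b)$ does the general datum satisfy (\ref{eq:adm})?
\end{enumerate}

\section{Threefolds}

\begin{theo}\label{theo:3}
A smooth projective threefold admits a $\bG_a^3$-action with finitely many
orbits iff it is one of the following:
\begin{enumerate}
\item $\bP^3$, $\bP^1\times\bP^2$, or the blow-up of $\bP^3$ at a point;
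\item $\bP(\cO\oplus\cO(a)\oplus\cO(a+b))$ over $\bP^1$, with $\min(a,b)=1$;
\item $\bP(\cO\oplus L)$ over $\bF_d$, where $L$ is nef and the minimum of
$d$, $L\cdot f$, $L\cdot e$ is attained at least twice;
\item $X_\Delta$, for a datum with $c_\Delta\neq 0$ satisfying
{\rm (\ref{eq:adm})}.
\end{enumerate}
It is toric exactly in the first three cases.
\end{theo}

Extremal contractions of $\bG_a^3$-varieties were studied earlier in
\cite{HM} and \cite{Na}; the step on del Pezzo fibrations below is a special
case of the main theorem of \cite{Na}.

\

{\em Proof.} Let $X$ be a smooth orbit-finite threefold. By Proposition
\ref{prop:tangent} and Lemma \ref{lem:index} we may assume that $\rho=2$ or
$3$. By section 3 it suffices to show that $X$ is a projective bundle.

By Mori's classification \cite{Mo}, the contraction $\pi:X\to Y$ of a
$K_X$-negative extremal ray is one of the following:
\begin{itemize}
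\item[(a)] a conic bundle over a smooth surface, or a del Pezzo fibration,
which is a $\bP^2$-bundle if its general fiber is $\bP^2$;
\item[(b)] the blow-up of a smooth threefold at a point or along a smooth
curve;
\item[(c)] the contraction to a singular point of a divisor $F$, which is
$\bP^1\times\bP^1$ with numerically equivalent rulings, or a quadric cone
with normal bundle $\cO(-1)$, or $\bP^2$ with normal bundle $\cO(-2)$.
\end{itemize}
In the birational cases, other than the blow-up of a smooth point, the ray
contains a curve of anticanonical degree one. The case $F=\bP^1\times\bP^1$
does not occur here, since $H_2(F)\to H_2(X)$ is injective by Proposition
\ref{prop:basic}.

\

{\em Fibrations.} In case (a), $X$ has one more boundary component than $Y$.
So exactly one of them dominates $Y$, and exactly one lies over each boundary
component of $Y$. If $Y$ is a curve, $\pi$ is a product over $\bA^1$. The
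general fiber therefore has irreducible boundary and is $\bP^2$. If $Y$ is a
surface, a component of the discriminant would be a stable curve. Over its
open orbit, $\pi$ would be the product of $\bA^1$ with a pair of distinct
lines, giving two boundary components. So $\pi$ is smooth, and it has the
rational section $z=\infty$. Thus $X$ is a projective bundle in case (a).

\

{\em Birational contractions with $\rho=2$.} Let $F$ be the exceptional
divisor and $D$ the other boundary component. Let $C$ be the contracted
stable curve and $C'$ the other one. By Lemma \ref{lem:index},
$-K_Y=\kappa\,\pi(D)$ with $\kappa\ge4$.

In case (b), $Y=\bP^3$ and the center is a point or a line. Projection from
the center makes $X$ a projective bundle.

If $F$ is a quadric cone, then $Y$ is Gorenstein and terminal, and $\pi(D)$
is Cartier because $F\cdot C=-1$. This contradicts (F1).

Let $F=\bP^2$ with $F\cdot C=-2$. The class $C$ is primitive, so $D\cdot C$
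is odd. Hence $N=2D+(D\cdot C)F=\pi^*(2\pi(D))$ is primitive and nef, with
$N\cdot C=0$. It follows that $N\cdot C'=1$. Proposition \ref{prop:tangent}
gives $F\cdot C'=1$. From $2K_X=-\kappa N+F$ we obtain
$$-K_X\cdot C'=(\kappa-1)/2>1 .$$
Since $C'$ is primitive, its contraction is of type (a) or is the blow-up of
a smooth point. Both cases have been treated.

\

{\em Birational contractions with $\rho=3$.} Now $G$ acts trivially on
$T_pX$. This excludes $F=\bP^2$, as the action on $T_p\bP^2$ is nontrivial.
It also excludes a quadric cone, whose vertex would be $p$ and whose rulings
would all be stable. So $\pi$ blows up a stable curve $Z$ in a smooth $Y$. By
the previous steps, $Y$ is a projective bundle over $\bP^1$ or $\bP^2$.

Suppose the base is $\bP^1$. One stable curve is a line in the stable fiber.
The other is transversal to that fiber by Proposition \ref{prop:tangent}, so
it is a section. If $Z$ is the section, projection from $Z$ makes $X$ a
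$\bP^1$-bundle. If $Z$ is the line, then $T_pY/T_pZ$ is spanned by two stable
lines, coming from the fiber and from the section. Then $\pi^{-1}(p)$
consists of fixed points, which is impossible.

Suppose the base is $\bP^2$. If $Z$ is a fiber, then $X$ is a $\bP^1$-bundle
over $\bF_1$. Otherwise $Z$ dominates the stable line. The fiber of
$X\to\bP^2$ over a general point $q$ of this line is then a union of two
curves. Their common point is the only point of the fiber fixed by the
stabilizer of $q$. The horizontal boundary component meets the fiber in a
finite stable set, hence in this point, and so has degree $\ge 2$ on fibers.
But it has degree one, a contradiction.

\subsection{Examples and questions}

\begin{enumerate}
\item Is every smooth orbit-finite variety an iterated projective bundle?
We have proved this for $n\le 3$, and for $\rho=1$.
\item Is every orbit-finite Fano manifold a product of projective spaces and
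of blow-ups of projective spaces at one point?
\end{enumerate}

\section{Moduli}

Fix integers $d$ and $k=2m+1$ with $3\le k\le d$. For
$$P=t^k+\alpha_{k-1}t^{k-1}+\ldots+\alpha_3t^3$$
consider the datum with $a=b=\beta=0$, and write $X_P,E_P,I_P,c_P$ for the
associated objects. Thus $c_P=c_k+\sum\alpha_jc_j$, where
$$
c_j=[t^j]=\sum_{i=1}^{j-1}\binom{j/(d+1)}{i}u^{i-j}s^{-i}.
$$
Each $c_j$ is homogeneous of degree $-j$, and all its coefficients are
nonzero. Since $\dd_xt=0$, we have $\dd_xc_j=0$.

\begin{theo}\label{theo:moduli}
The $X_P$ form a smooth projective family over $\bA^{k-3}$, and $\bG_a^3$ has
exactly eight orbits on each of them. Two members $X_P$ and $X_{P'}$ are
isomorphic as algebraic varieties iff $P'(t)=\gamma^{-k}P(\gamma t)$ for some
$\gamma\in\bC^*$.
\end{theo}

So the isomorphism classes with $P\ne t^k$ correspond bijectively to the
points of the weighted projective space $\bP(1,2,\ldots,k-3)$.

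We begin with the leading term. The argument is the classical Wronskian
computation for Pad\'e approximants of a binomial series.

\begin{lem}\label{lem:pade}
We have $\Ann(c_k)=(h,\dd_xh)$, where $h$ is a form of degree $m$ divisible
by neither $u$ nor $s$.
\end{lem}

{\em Proof.} Put $\lambda=k/(d+1)\notin\bZ$ and $\sigma=u/s$. A form
$h=s^mA(\sigma)$, with $\deg A\le m$, kills $c_k$ iff
$$A(\sigma)(1+\sigma)^\lambda-B(\sigma)=O(\sigma^{2m+1})$$
for some $B$ of degree $\le m$. These are $m$ linear conditions on $A$, so
there is a solution with $A\ne0$, and then $B\ne 0$. Call the left side $Q$,
and put
$$
W=(1+\sigma)^{1-\lambda}(Q'B-QB')=(1+\sigma)(A'B-AB')+\lambda AB .
$$
This polynomial is nonzero, because $(1+\sigma)^\lambda$ is not rational. It
has degree $\le 2m$ and is divisible by $\sigma^{2m}$. Hence it is a nonzero
multiple of $\sigma^{2m}$.

Since $\deg(A'B-AB')\le 2m-2$, it follows that $\deg A=m$. If $A(0)=0$ then
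$B(0)=0$, and $Q'B-QB'$ would be divisible by $\sigma^{2m+1}$. So
$A(0)\neq0$. Finally, $W$ has no zeros other than $0$, so $A(-1)\ne0$ and the
roots of $A$ are simple. Thus $h$ is a product of $m$ distinct linear forms,
none proportional to $u$, $s$ or $u+s$.

By (\ref{eq:fields}), $\dd_x$ is proportional to $u\dd_u+s\dd_s$ only along
$us(u+s)=0$. It is therefore transversal to the lines $h=0$ away from $p$,
and $h$ and $\dd_xh$ are coprime. Both kill $c_k$. The complete intersection
$\cO/(h,\dd_xh)$ has its one-dimensional socle in degree $2m-1=k-2$. Some
form of this degree does not kill $c_k$, so $\Ann(c_k)$ is no larger.

\

{\em Proof of Theorem \ref{theo:moduli}.}
{\em Orbits.} The space $\fm^mc_P$ lies in the span of the $u^{-i}s^{-j}$
with $i+j\le m+1$, which has dimension $m(m+1)/2$. The ring $\cO/\fm^m$ has
the same dimension. So $I_P$ has colength $\le m(m+1)$. On the other hand,
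the initial forms of elements of $I_P$ lie in $\Ann(c_k)$, which has colength
$m(m+1)$. Hence $\Ann(c_k)$ is the ideal of initial forms of $I_P$.

Choose $g\in I_P$ with initial form $h$. Then $\dd_xg\in I_P$ has initial
form $\dd_xh$, so $g$ and $\dd_xg$ generate $I_P$ at $p$. This proves
(\ref{eq:adm}). There are two orbits over each of the four orbits of $\bF_d$.

\

{\em The family.} The colength of $I_P$ is constant, so the kernel and the
image of $\cO\to H$, $1\mapsto c_P$, are flat over $\bA^{k-3}$ and commute
with base change. Hence the direct image of the universal extension from
$(\bF_d\setminus p)\times\bA^{k-3}$ is flat over $\bA^{k-3}$, with fibers
$E_P$. It is therefore locally free.

\

{\em Isomorphisms.} The scalings
$(x,y,z)\mapsto(\gamma x,\gamma^{d+1}y,\gamma^kz)$ give the isomorphisms in
the statement. For the converse, note that $I_P$ cuts out a scheme of length
$m$ on each of $e$ and $f$. So $E_P$ restricts to $\cO(m)\oplus\cO(-m)$ on
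both. The stable curves of $X_P$ are the fiber over $p$ and the negative
sections over $f$ and $e$. Their anticanonical degrees are
$$2,\qquad 2-2m,\qquad 2-d-2m .$$
Thus $X_P\to\bF_d$ is the only $K$-negative extremal contraction.

An isomorphism $X_P\simeq X_{P'}$ therefore covers an automorphism $\psi$ of
$\bF_d$. Since $c_1=0$, we get $E_P\simeq\psi^*E_{P'}$. These bundles have a
unique section up to scalars, so the isomorphism respects the sequences of
Theorem \ref{theo:dict}. Hence $\psi(p)=p$, and $\psi^*c_{P'}$ is a constant
multiple of $c_P$.

The automorphisms fixing $p$ are
$(x,w)\mapsto(\gamma_1x+\gamma_0,\gamma_2w+q(x))$, with $\deg q\le d$.
Accordingly we can write
$$
\psi^*=\exp(\theta)\circ\tau\circ\exp(\nu\dd_x),\qquad
\theta=\sum_{i=0}^dq_i\theta_i,\qquad
\theta_i=u^is^2\dd_s=-x^{d-i}\dd_w,
$$
where $\nu\in\bC$ and $\tau$ is diagonal in $u,s$. The $\theta_i$ commute,
$\theta_i$ raises degrees by $i+1$, and
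$[\dd_x,\theta_i]=(d-i)\theta_{i+1}$.

The factor $\exp(\nu\dd_x)$ fixes $c_{P'}$. In degree $-k$ we find that
$\tau c_k$ is proportional to $c_k$, so $\tau$ is a homothety. After
rescaling $P'$ we may assume that $\exp(\theta)c_{P'}=c_P$. Applying $\dd_x$
gives
$$[\dd_x,\theta]\,c_{P'}=0 .$$
Suppose $i$ is the least index with $q_i\ne0$, and that $i\le k-4$. The
lowest term of this equation is $q_i(d-i)\theta_{i+1}c_k=0$. But the
coefficient of $u^{i+3-k}s^{-1}$ in $\theta_{i+1}c_k$ is
$-2\binom{\lambda}{2}\ne0$, a contradiction. So $\theta$ raises degrees by at
least $k-2$. Consequently $c_P$ and $c_{P'}$ agree in degrees $\le-3$, and
$P=P'$.

\begin{coro}
For every $n\ge3$ and $N\geq 1$ there is a smooth projective family over
$\bA^N$ of pairwise non-isomorphic $n$-folds, on each of which $\bG_a^n$ has
finitely many orbits. A very general member is not defined over a number
field.
\end{coro}

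{\em Proof.} For $k\ge5$, the $X_P$ with $\alpha_{k-1}=1$ are pairwise
non-isomorphic and form a family of dimension $k-4$. For $n>3$ take
$X_P\times\bP^{n-3}$. It has two $K$-negative extremal contractions, and
$X_P$ is recovered as the target which is not toric. Only countably many
varieties are defined over number fields.

\subsection{Examples and questions}

\begin{enumerate}
\item The first family in this series is $P=t^5+t^4+\alpha t^3$, over
$\bF_5$.
\item Are the Cox rings of the $X_P$ finitely generated?
\end{enumerate}

\section{Toric varieties}

In a smooth toric variety, orbit closures and their scheme-theoretic
intersections are smooth. For vector groups this property rules out moduli.

\begin{theo}\label{theo:toric}
Let $X$ be an orbit-finite variety in which the scheme-theoretic intersection
of any two orbit closures, possibly equal, is smooth. Then $X$ is obtained
from a point by repeatedly projectivizing direct sums of line bundles. In
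particular, $X$ is toric.
\end{theo}

The intersections are smooth and all their components contain $p$, so they
are orbit closures. Let $D_1,\ldots,D_\rho$ be the boundary components.

\begin{lem}\label{lem:triple}
The $D_1\cap D_i$, $i\ne1$, are distinct boundary components of $D_1$.
\end{lem}

{\em Proof.} Suppose $D_1\cap D_2=D_1\cap D_3=Z$. Then also $D_2\cap D_3=Z$,
and the three divisors are pairwise transversal along $Z$. The conormal
bundle of $Z$ is the direct sum of any two of the $\cO_Z(-D_i)$, so these
three line bundles are isomorphic. The independent classes $D_1-D_2$ and
$D_1-D_3$ thus vanish on $Z$, and at least two stable curves are not
contained in $Z$. Each of these curves lies in at most one of $D_1,D_2,D_3$.
So one of the divisors contains neither, contradicting Proposition
\ref{prop:tangent}.

\

{\em Proof of Theorem \ref{theo:toric}.} We use induction on $n$, the case
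$n\le1$ being clear.

{\em A covering ray.} Choose an ample class $\sum h_iD_i$, numbered so that
$h_1$ is the largest coefficient; then $h_1>0$. By induction, $D_1$ is a
$\bP^q$-bundle with $q\ge 1$. Let $C$ be the stable line in the fiber through
$p$. One boundary component of $D_1$ has degree one on $C$, and the others
have degree zero. By Lemma \ref{lem:triple},
$$0<\sum_i h_iD_i\cdot C\le h_1(D_1\cdot C+1).$$
Hence $D_1\cdot C\ge0$. The normal bundle of $C$ in $X$ is therefore globally
generated, and
$$r:=-K_X\cdot C-1=q+D_1\cdot C>0 .$$
So the extremal ray of $C$ has a contraction $\pi:X\to Y$ with $\dim Y<n$.

\

{\em The bundle.} By semicontinuity and Borel's theorem, the fiber $\Phi$
through $p$ has maximal dimension. Since $H_2(D_1)$ injects into $H_2(X)$,
the set $\Phi\cap D_1$ is the fiber $\bP^q$ through $p$. If $D_1\cdot C=0$
then $\Phi\subset D_1$. Otherwise $D_1$ is ample on $\Phi$, and
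$\dim\Phi\le q+1$. In both cases $\dim\Phi\le r$.

Let $A$ be the ample class of degree one on every stable curve. On a general
fiber of $\pi$, the anticanonical class is numerically $(r+1)A$. By (F1) this
fiber is $\bP^r$, with $A=\cO(1)$. So $\pi$ is equidimensional, and (F2)
gives $X=\bP(E)$ with $Y$ smooth. As $\pi$ is smooth, $Y$ inherits the
hypothesis. By induction it has the required form, and is toric.

\

{\em The splitting.} The horizontal boundary component $\Sigma$ has degree
one on lines in the fibers. Let $V\subset Y$ be the locus over which it
contains the whole fiber. Suppose $V\ne\emptyset$, and choose a minimal orbit
closure $T\not\subset V$. Its boundary is nonempty and lies in $V$. Then
$\Sigma\cap\pi^{-1}(T)$ is a divisor in $\pi^{-1}(T)$ with both a horizontal
and a vertical component, contradicting its irreducibility. So $\Sigma$ is a
projective subbundle.

Repeating this argument in $\Sigma$, we obtain a full flag of stable
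subbundles $E_i\subset E$. Put $L_i=E_i/E_{i-1}$. The variety
$\bP(E_{i+1}/E_{i-1})$ is the image of a stable open subset of
$\bP(E_{i+1})$, so it has finitely many orbits. By Lemma \ref{lem:nef},
$L_i\otimes L_j^{-1}$ is nef for all $i<j$. Nef line bundles on a complete
toric variety have no higher cohomology (\cite{CLS}, 9.2.3). Hence
$E=\bigoplus L_i$.

\subsection{Examples and questions}

\begin{enumerate}
\item For $n\le3$ it is enough to assume that the boundary components are
smooth, by Theorems \ref{theo:dict} and \ref{theo:3}.
\item In higher dimensions, is it enough to assume that all orbit closures
are smooth?
\end{enumerate}

\end{document}
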